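\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\usepackage{hyperref}
\newcommand{\defi}[1]{\textsf{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{main}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\Delta}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Cox rings of big rational surfaces are Gorenstein}
\author{Claude}
\date{Autonomous unpublished manuscript}

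\begin{abstract}
We determine which smooth rational surfaces with pseudoeffective anticanonical class have a finitely generated Cox ring, and we show that over the complex numbers all of these rings are Gorenstein. This applies in particular to every complex rational surface with big anticanonical class.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cox rings of rational surfaces}

Let $X$ be a smooth projective rational surface over an algebraically closed field. After choosing divisors whose classes form a basis of $\Pic(X)$, one can form the \defi{Cox ring}
\[
\Cox(X):=\bigoplus_{D\in\Pic(X)}H^0\big(X,\cO_X(D)\big).
\]
The surface is a \defi{Mori dream space} when this ring is finitely generated \cite{HK}. Testa, V\'arilly-Alvarado and Velasco \cite[Theorem~2.9]{TVV}, and independently Chen and Schnell, proved that this is the case if $-K_X$ is big. We strengthen the conclusion of their theorem, and we extend it to the whole range in which $-K_X$ is pseudoeffective. A \defi{negative curve} is an integral curve with negative self-intersection.

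\begin{mainthm}
Let $X$ be a smooth complex rational surface such that $-K_X$ is pseudoeffective. The following are equivalent.
\begin{enumerate}
\item The ring $\Cox(X)$ is finitely generated.
\item The ring $\Cox(X)$ is finitely generated and Gorenstein.
\item The surface $X$ has finitely many negative curves, and $\cO_Z(M)$ is a torsion line bundle for every $Z\in|{-K_X}|$ and every nef divisor $M$ with $M\cdot Z=0$.
\end{enumerate}
All three conditions hold if $-K_X$ is big.
\end{mainthm}

The equivalence of (1) and (3) holds in every characteristic (Theorem~\ref{fg}). Most of the paper is devoted to (2). By base change it holds over any algebraically closed field of characteristic zero. It fails in characteristics $2$, $3$ and $5$, even if $-K_X$ is big (Remark~\ref{charp}).

\begin{example}
The following complex surfaces have Gorenstein Cox rings.
\begin{enumerate}
\item[(a)] Let $3\le k\le n+1$ and let $a_1,\dots,a_k$ be positive integers with $\sum 1/a_i<k-2$. Choose $k$ fibers of the Hirzebruch surface $\mathbb{F}_n$, and blow up $a_i$ distinct points of the $i$-th fiber, away from the negative section. These examples are due to Xu \cite[\S3]{TVV}. The anticanonical class is big, and its negative part has a coefficient greater than one. By \cite{KO}, the spectrum of the Cox ring is therefore not even log canonical.
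\item[(b)] Rational surfaces of anticanonical Iitaka dimension one with finitely many $(-1)$-curves; these are Mori dream spaces by \cite[Theorem~4.2]{AL}.
\item[(c)] Rational surfaces with finitely many negative curves such that $|{-K_X}|$ is empty and $|{-mK_X}|$ is not, for some $m>1$. Coble surfaces with finitely many negative curves are of this kind.
\end{enumerate}
\end{example}

\subsection{Previous work}

Artebani and Laface \cite{AL} settled finite generation when $-K_X$ is nef or has Iitaka dimension one, and gave a criterion for the effective cone to be polyhedral. Laface and Testa \cite{LT} and Hwang and Park \cite{HP} gave criteria and examples in Iitaka dimension zero. Theorem~\ref{fg} is a short addition to these results and to Harbourne's study of anticanonical surfaces \cite{Ha}, and it uses the same methods.

A finitely generated Cox ring has a free canonical module \cite{HaK}, so it is Gorenstein as soon as it is Cohen--Macaulay. It need not be Cohen--Macaulay: see Gongyo's example in \cite{Bro}. Popov \cite{Po} proved the Gorenstein property for del Pezzo surfaces. For varieties of Fano type it follows from \cite{GOST,Bro}; see also \cite{Bra}. For rational surfaces with a $\CC^*$-action it can be read off from the equations in \cite{HS}.

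\subsection{Relation to singularities of pairs}

In the Fano type case the Cox ring is Cohen--Macaulay because it has log terminal, hence rational, singularities. A different reason is needed in general. We choose an effective $\QQ$-divisor $\D\sim_\QQ-K_X$ and distinguish two cases.

If $(X,\D)$ is not log canonical, we degenerate the Cox ring of a blow-up of $X$ to a monoid algebra, and we prove that this algebra is Cohen--Macaulay (\S\ref{nonlc}). Toric degenerations were used for Cox rings of del Pezzo surfaces in \cite{SX}. Our monoid is obtained from Stanley's Cohen--Macaulay modules of lattice points \cite{St} by an induction along a tree of rational curves. The induction was suggested by the splice equations of Neumann--Wahl and Okuma \cite{NW,Ok}.

If $(X,\D)$ is log canonical, the Cox ring has Du Bois singularities. This confines any failure of the Cohen--Macaulay property to certain degrees, in which we compute the local cohomology directly (\S\ref{lc}).

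\section{Pseudoeffective anticanonical classes and Mori dream spaces}\label{mds}

Throughout the paper, $X$ is a smooth projective rational surface, $K:=K_X$, and $-K$ is pseudoeffective. In this section the characteristic is arbitrary. Since $H^1(X,\cO_X)=H^2(X,\cO_X)=0$, every nonzero effective divisor $G$ satisfies
\begin{equation}\label{genus}
h^1(\cO_G)=h^0(K+G).
\end{equation}
If this number is zero, then a line bundle on $G$ is determined by its degrees on the components \cite[Theorem~1.7]{Ar}.

A nef divisor $M$ has $K\cdot M\le0$, so it is effective by Riemann--Roch. Applying this to the positive part of $-K$, we find an effective $\QQ$-divisor
\[
\D\sim_\QQ-K.
\]
We fix any such $\D$. We use two known criteria. First, $\Cox(X)$ is finitely generated if and only if the effective cone is rational polyhedral and every nef divisor is semiample \cite[Proposition~2.9]{HK}, \cite{GM}. Second, under our hypothesis the effective cone is rational polyhedral if and only if there are finitely many negative curves \cite[Corollary~2.2]{AL}; see \cite[\S2.2]{HP} for positive characteristic.

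\begin{lemma}\label{semiample}
Let $M$ be a nef divisor. Suppose that $K\cdot M<0$, or that $\cO_Z(M)$ is torsion for every $Z\in|{-K}|$. Then $M$ is semiample.
\end{lemma}

\begin{proof}
Suppose first that $M^2=0$ and $M\not\sim0$. By the Hodge Index Theorem it suffices to find $m>0$ with $h^0(mM)\ge2$ (see \cite[Lemma~3.3]{AL}). If $K\cdot M<0$, Riemann--Roch provides one. Otherwise $\chi(M)=\chi(K+M)=1$, so there are $G\in|M|$ and $G'\in|K+M|$. We have $G\sim_\QQ G'+\D$, and we are done unless these two divisors are equal. In that case $Z:=\D$ belongs to $|{-K}|$. Choose $m>0$ with $\cO_Z(mM)$ trivial. Since $H^2(K+mM)=0$, the group $H^1(mM)$ surjects onto $H^1(\cO_Z)\neq0$. Hence $h^0(mM)\ge2$.

Suppose now that $M^2>0$. The curves orthogonal to $M$ have negative definite intersection matrix, and there is an effective divisor $G$ supported on them such that $nM-G$ is ample for some $n$. Multiply $n$ and $G$ by a large integer. Then $nM-G$ is base point free and, by Fujita vanishing, $H^1(mM-G)=0$ for all $m\ge n$. It therefore suffices to show that $M$ is torsion on each connected component $G_0$ of $G$.

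If $h^1(\cO_{G_0})=0$, then $\cO_{G_0}(M)$ is trivial. Otherwise there is a divisor $G'\in|K+G_0|$ by \eqref{genus}. Intersecting $G_0\sim_\QQ G'+\D$ with $M$ shows that $G'$ and $\D$ are supported on curves orthogonal to $M$. The classes of these curves are linearly independent, so $Z:=\D=G_0-G'$ belongs to $|{-K}|$, and $K\cdot M=0$. Choose $m>0$ with $\cO_Z(mM)$ trivial. Members of $|mM|$ are numerically connected and $H^1(\cO_X)=0$, so $H^1(K+mM)=0$. Thus some member of $|mM|$ is disjoint from $Z$. It has degree zero on every component of the connected curve $G_0$, so it is disjoint from $G_0$.
\end{proof}

\begin{theorem}\label{fg}
The ring $\Cox(X)$ is finitely generated if and only if $X$ has finitely many negative curves and $\cO_Z(M)$ is torsion for every $Z\in|{-K}|$ and every nef divisor $M$ with $M\cdot Z=0$.
\end{theorem}

\begin{proof}
If $M$ is semiample and $M\cdot Z=0$, then a multiple of $M$ has a member disjoint from $Z$. The result now follows from Lemma~\ref{semiample} and the two criteria above.
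\end{proof}

The next lemma is a variant of \cite[Theorem~1.2]{HP}, with the same proof.

\begin{lemma}\label{blowup}
Let $\pi\colon X'\to X$ be the blow-up of a point at which $\D$ has multiplicity $1+c>1$. If $\Cox(X)$ is finitely generated, then so is $\Cox(X')$.
\end{lemma}

\begin{proof}
Let $G$ be the exceptional curve. The divisor $\D':=\pi^*\D-G\sim_\QQ-K_{X'}$ is effective and contains $G$ with coefficient $c$. A nef divisor orthogonal to $K_{X'}$ is orthogonal to $G$, so it is pulled back from $X$ and is semiample. The other nef divisors are semiample by Lemma~\ref{semiample}.

A negative curve $C'$ outside the support of $\D'$ has $\D'\cdot C'\le1$. Hence $C'\cdot G\le1/c$, and its image $C$ has $C^2<1/c^2$. It remains to see that such integral curves $C$ lie in finitely many classes. This is clear if $C^2<0$. If $C^2=0$, then $C$ is the support of a fiber of one of the finitely many fibrations of $X$. If $C^2>0$, write $C\equiv\sum b_iH_i$, where $b_i\ge0$ and the $H_i$ are fixed integral generators of the nef cone. Then $C\cdot H_i\ge1$ for all $i$, so $\sum b_i\le C^2$ is bounded.
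\end{proof}

\section{Non log canonical pairs and toric degenerations}\label{nonlc}

From here on we work over $\CC$ and assume that $\Cox(X)$ is finitely generated. We write $x_G$ for the section defining an effective divisor $G$. In this section $(X,\D)$ is not log canonical.

\subsection{A tree of rational curves}

We first blow up some points at which $\D$ has multiplicity greater than one, replacing $\D$ each time by the divisor $\D'$ of Lemma~\ref{blowup}. The Cox ring remains finitely generated, and the pair remains non log canonical.

By embedded resolution we can arrange that the support of $\D$ has simple normal crossings at every point of multiplicity greater than one. The pair is log canonical at all other points, so some curve now has coefficient $c>1$. Blow up a general point of this curve, and then repeatedly the point where its strict transform meets the last exceptional curve. The $i$-th exceptional curve has coefficient $i(c-1)$, which eventually exceeds one. Until the proof of Theorem~\ref{degeneration} is complete, $X$ denotes the resulting surface. Thus
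\[
\D=\sum_vc_vE_v+\D_0,\qquad E:=\sum_vE_v,
\]
where the $E_v$ are the curves with coefficient $c_v>1$, and the following hold:
\begin{itemize}
\item $E$ has at least two components;
\item the support of $\D$ has simple normal crossings along $E$;
\item $(X,\D)$ is log canonical away from $E$.
\end{itemize}
We fix an ample divisor $A$ on $X$.

We need Ambro's injectivity theorem \cite[Theorem~2.3]{Am}, in the form \cite[Theorem~1.4]{Fu}. Let $V$ be smooth and projective, and let $B$ be a $\QQ$-divisor with simple normal crossing support and coefficients in $[0,1]$. Let $L\sim_\QQ K_V+B$ be a divisor, and let $G$ be an effective divisor supported on $B$. Then $H^1(V,L)\to H^1(V,L+G)$ is injective.

\begin{lemma}\label{lifting}
The curve $E$ is a connected tree of smooth rational curves. Moreover, let $D$ be a divisor and $N$ an effective $\QQ$-divisor such that $D-N$ is nef and $L:=D-\lceil N\rceil$ has non-negative degree on every $E_v$. If $E'\subset E$ is a connected curve and $s\in H^0(E',L)$, then $sx_{\lceil N\rceil}$ is the restriction of an element of $H^0(X,D)$.
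\end{lemma}

\begin{proof}
The first step is Ambro's extension argument. Let $\cJ_N$ be the multiplier ideal of $(1-\varepsilon)(\D+N)$ for small $\varepsilon>0$. Let $\pi\colon V\to X$ be a log resolution of $\D+N$, and put $G:=\lfloor(1-\varepsilon)\pi^*(\D+N)\rfloor$. Since $D-N$ is semiample, we may choose a general effective $H\sim_\QQ D-N$ with small coefficients. The injectivity theorem applies to
\[
B:=\pi^*(\D+N+H)-G\qquad\text{and}\qquad\pi^*D+K_{V/X}-G\sim_\QQ K_V+B.
\]
It shows that every section of $\pi^*D+K_{V/X}$ on $G$ extends to $V$. Pushing forward, we find that
\begin{equation}\label{onto}
H^0(X,D)\longrightarrow H^0\big(X,\cO_X(D)\otimes\cO_X/\cJ_N\big)\quad\text{is surjective.}
\end{equation}

We have $\cJ_0=\cO_X(-W)$, where $W:=\sum(\lceil c_v\rceil-1)E_v$ has support $E$. Taking $D=N=0$ in \eqref{onto} shows that $E$ is connected. As $\D-W$ is effective and nonzero, \eqref{genus} gives $h^1(\cO_W)=0$. Hence $h^1(\cO_E)=0$, which proves the first assertion.

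Let $\mathcal I\subset\cO_W$ be the ideal of $E'$. Since $h^0(\cO_{E'})=1$ and $h^1(\cO_W)=0$, we have $H^1(\mathcal I)=0$. Line bundles on $W$ are determined by their degrees, so $\cO_W(L)$ is given by an effective Cartier divisor on $W$. Thus $\mathcal I$ embeds in $\mathcal I\otimes\cO_W(L)$ with cokernel of finite length, and $H^1(\mathcal I\otimes\cO_W(L))=0$. It follows that $s$ extends to a section $\tilde s$ on $W$. The product $\tilde sx_{\lceil N\rceil}$ is a section of $D$ on $W+\lceil N\rceil$. We conclude by \eqref{onto} and the inclusions
\[
\cO_X(-W-\lceil N\rceil)\subset\cJ_N\subset\cO_X(-W).\qedhere
\]
\end{proof}

A line bundle with non-negative degrees on a tree of rational curves is globally generated. Taking $N=0$ in the lemma, we see that \emph{a nef divisor has no base points on $E$}. Any effective divisor can be made nef by successively removing negative curves from its fixed part. Hence \emph{every fixed component of a complete linear system that meets $E$ is a negative curve}.

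Let $C\not\subset E$ be a negative curve, with coefficient $c\in[0,1]$ in $\D$. Adjunction gives
\begin{equation}\label{adj}
(\D-cC)\cdot C=2-2p_a(C)+(1-c)C^2.
\end{equation}
In particular $C\cdot E\le1$. Let $\cP$ be the set of points at which such curves meet $E$. It is a finite set of smooth points of $E$. A \defi{branch at $p\in\cP$} is a connected reduced curve through $p$ that has negative definite intersection matrix and no component in $E$. There are finitely many branches. The following lemma is the familiar computation of the different along a chain of rational curves.

\begin{lemma}\label{branch}
Let $S$ be a branch at $p$. Then $S\cap E=\{p\}$, and only one component of $S$ passes through $p$. There are an integer $\mu_S\ge1$ and an effective divisor $Z_S$, supported on $S$ and passing through $p$, such that
\[
(Z_S+\mu_SE)\cdot C=0\ \text{ for all components $C$ of $S$},\qquad(K+E)\cdot Z_S=\mu_S-1.
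\]
\end{lemma}

\begin{proof}
Contract $(-1)$-curves in $S$ and in its successive images, for as long as possible. Let $\pi\colon X\to\bar X$ be the resulting morphism, and denote push-forwards by bars. Formula \eqref{adj} holds at each stage, so each contracted curve has intersection number at most one with the image of $E$. Thus $E\to\bar E$ is an isomorphism.

Suppose that $\bar S\ne0$. Choose components $C_0\subset\bar E$ and $C_1\subset\bar S$ that meet. Writing $c(\,\cdot\,)$ for coefficients in $\bar\D$, we have $c(C_0)>c(C_1)$. Assume inductively that $C_i\subset\bar S$ meets $C_{i-1}$ and that $c(C_{i-1})>c(C_i)$. By \eqref{adj} the curve $C_i$ is smooth and rational. Hence $C_i^2\le-2$, and
\[
\big(\bar\D-c(C_i)C_i\big)\cdot C_i\le2c(C_i).
\]
It follows that $C_{i-1}\cdot C_i=1$, that $c(C_i)\ge c(C_{i-1})/2$, and that
\[
\sum_Cc(C)\,(C\cdot C_i)<c(C_i),
\]
where $C$ runs over the components of $\bar S+\bar E$ that meet $C_i$, other than $C_{i-1}$ and $C_i$. Each such $C$ has $c(C)<c(C_i)$, so it lies in $\bar S$, and the same argument gives $c(C)\ge c(C_i)/2$. There is therefore at most one such curve; if it exists we call it $C_{i+1}$.

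Thus $\bar S=C_1+\dots+C_m$ is a chain, which meets $\bar E$ once, transversally, on $C_1$. We put $m=0$ if $\bar S=0$. In either case $E+S$ lies in the total transform of a simple normal crossing divisor, and the first two assertions follow.

Put $\mu_{m+1}:=0$, $\mu_m:=1$ and $\mu_{i-1}:=-C_i^2\mu_i-\mu_{i+1}$. Let $\mu_S:=\mu_0$ and $\bar Z:=\sum_{i=1}^m\mu_iC_i$. Then $\bar Z+\mu_S\bar E$ is orthogonal to $C_1,\dots,C_m$. If $m\ge1$, then $(K_{\bar X}+\bar E+\bar S)\cdot\bar Z=-1$ and $\bar S\cdot\bar Z=-\mu_S$. Hence $(K_{\bar X}+\bar E)\cdot\bar Z=\mu_S-1$, and this is also true if $m=0$. Define
\[
Z_S:=\pi^*(\bar Z+\mu_S\bar E)-\mu_SE.
\]
Both identities follow from the projection formula, because $(K+E)\cdot E=-2=(K_{\bar X}+\bar E)\cdot\bar E$. Finally, $Z_S$ has negative degree on the component of $S$ through $p$, so it contains that component.
\end{proof}

We also allow an \defi{empty branch} at each $p\in\cP$, with $Z_S:=0$ and $\mu_S:=1$. If $S$ is any branch at $p$ and $F$ is an effective $\QQ$-divisor with no component in $E$, then
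\begin{equation}\label{FZ}
F\cdot Z_S\ge-\mu_S(F\cdot E)_p .
\end{equation}
Indeed, a component of $S$ gives equality, and any other curve has non-negative intersection with $Z_S$.

\subsection{Linear inequalities}

For an effective class $D$, let $F(D)$ be the fixed part of $|D|$ and put
\[
m_v(D):=\big(D-F(D)\big)\cdot E_v\ge0.
\]
We say that $D$ is \defi{free along} a curve $E'\subset E$ if it is effective and $F(D)$ contains no component of $E'$. If $D$ is free along $E$, we put $f_p(D):=(F(D)\cdot E)_p$. In that case $F(D)$ meets $E$ only at points of $\cP$.

Consider the lattice $\LL:=\Pic(X)\oplus\ZZ^{\cP}$ and the integral linear forms
\[
\ell_S(D,j):=D\cdot Z_S+\mu_Sj_p\quad(S\text{ a branch at }p),\qquad
k_v(D,j):=D\cdot E_v-\sum_{p\in\cP\cap E_v}j_p .
\]

\begin{lemma}\label{points}
Let $(D,j)\in\LL$ satisfy $k_v(D,j)\ge0$ for all $v$. Then $\ell_S(D,j)\ge0$ for all $S$ if and only if $D$ is free along $E$ and $f_p(D)\le j_p$ for all $p\in\cP$.
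\end{lemma}

\begin{proof}
($\Leftarrow$) The moving part of $|D|$ is nef. By \eqref{FZ} we have $D\cdot Z_S\ge F(D)\cdot Z_S\ge-\mu_Sj_p$.

($\Rightarrow$) Suppose first that $D$ is pseudoeffective; in this paragraph it may be a $\QQ$-divisor. Let $N_1$ be the negative part of $D$ with the components of $E$ deleted. Then $D-N_1$ is non-negative on every curve not contained in $E$. Among the real divisors $0\le N\le N_1$ such that $D-N$ has this property, choose one with the smallest sum of coefficients. Then $D-N$ is orthogonal to every component of $N$, since otherwise a coefficient could be lowered. In particular $N$ is rational. A connected component $S$ of the support of $N$ that meets $E$ is a branch at some $p$, and
\[
0\le\ell_S(D,j)=N\cdot Z_S+\mu_Sj_p=\mu_S\big(j_p-(N\cdot E)_p\big).
\]
The empty branches give $j_p\ge0$, so $(N\cdot E)_p\le j_p$ for all $p\in\cP$. Hence $(D-N)\cdot E_v\ge k_v(D,j)\ge0$, and $D-N$ is nef.

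At most one component of $N$ passes through each $p$, and it is transversal to $E$. Therefore $(\lceil N\rceil\cdot E)_p\le j_p$. For integral $D$, Lemma~\ref{lifting} now gives a member of $|D|$ that contains no $E_v$ and meets $E$ at each $p\in\cP$ with multiplicity $(\lceil N\rceil\cdot E)_p$. This is the desired conclusion.

Finally, suppose that $D$ is not pseudoeffective. Let $t>0$ be the rational number for which $D+tA$ lies on the boundary of the effective cone. Apply the first paragraph to $(D+tA,j)$, on which every $k_v$ is positive. We obtain a nef class that is not big and is positive on every $E_v$. It defines a fibration whose general fiber $C$ meets every $E_v$. Since $E$ has at least two components, $-K\cdot C=\D\cdot C>2$. This contradicts adjunction.
\end{proof}

The next lemma is the key step. Let $d_v$ be the number of other components of $E$ that meet $E_v$, and put $\delta_v:=d_v+\#(\cP\cap E_v)$.

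\begin{lemma}\label{box}
Let $a_v$ be integers with $0\le a_v<\delta_v$. There is a point $w\in\LL\otimes\QQ$ such that $0<\ell_S(w)<1$ for all $S$ and $0<k_v(w)+a_v<1$ for all $v$.
\end{lemma}

\begin{proof}
Suppose not. Then the image of $\LL\otimes\RR$ under the forms $\ell_S$ and $k_v$ misses the open box $\prod_S(0,1)\times\prod_v(-a_v,1-a_v)$. A separating hyperplane gives real numbers $\lambda_S$ and $t_v$, not all zero, such that
\[
\sum\lambda_S\ell_S+\sum t_vk_v=0\qquad\text{and}\qquad\sum\lambda_S^++\sum t_v^+(1-a_v)+\sum t_v^-a_v\le0,
\]
where $t^\pm:=\max(\pm t,0)$. The inequality implies that
\begin{equation}\label{farkas}
\sum\lambda_S^+\le\sum t_v^+(\delta_v-2).
\end{equation}
The linear relation says two things. First,
\begin{equation}\label{balance}
\sum_{S\text{ at }p}\lambda_S\mu_S=t_v\qquad\text{for all }p\in\cP\cap E_v.
\end{equation}
Second, the effective real divisors $G^\pm:=\sum\lambda_S^\pm Z_S+\sum t_v^\pm E_v$ are numerically equivalent. Each $E_v$ is absent from at least one of them, so $G^+\cdot E_v=G^-\cdot E_v\ge0$.

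Let $\Theta:=K+E+\D_0\equiv-\sum(c_v-1)E_v$ and $\gamma_p:=(\D_0\cdot E)_p$. The normal crossing condition gives $\gamma_p\le1$. By adjunction, Lemma~\ref{branch} and \eqref{FZ},
\[
\Theta\cdot E_v\ge d_v-2+\sum_{p\in\cP\cap E_v}\gamma_p,\qquad
\Theta\cdot Z_S\ge(1-\gamma_p)\mu_S-1\quad(S\text{ at }p).
\]
By \eqref{balance} we have $\sum_{S\text{ at }p}\lambda_S^+\mu_S\ge t_v^+$. Adding up and using \eqref{farkas}, we get
\[
-\sum(c_v-1)\,G^+\cdot E_v=\Theta\cdot G^+\ge\sum t_v^+(\delta_v-2)-\sum\lambda_S^+\ge0.
\]
As $c_v>1$, it follows that $G^\pm\cdot E_v=0$ for every $v$.

Since $E$ is connected, the support of each of $G^+$ and $G^-$ either contains $E$ or is disjoint from $E$. They cannot both contain $E$, and every nonzero $Z_S$ meets $E$. So one of them is zero, and then so is the other. Thus all $t_v$ vanish, and $\lambda_S=0$ for all non-empty $S$. By \eqref{balance} the remaining $\lambda_S$ vanish too, a contradiction.
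\end{proof}

\subsection{Cohen--Macaulay monoids}

Let $\Gamma$ be a finitely generated monoid without nonzero units in a lattice of rank $r$. Let $Q$ be a non-empty subset of the lattice with $Q+\Gamma\subset Q$, and let $\CC[Q]$ be the span of the monomials $\chi^z$ for $z\in Q$. We say that $Q$ is \defi{Cohen--Macaulay over $\Gamma$} if $\CC[Q]$ is a finitely generated $\CC[\Gamma]$-module of depth $r$ at the monomial maximal ideal.

\begin{lemma}\label{project}
Let $\varphi$ be a surjection of lattices with kernel $\ZZ e\ne0$, and suppose that some linear form vanishes on $e$ and is positive on $\Gamma\setminus\{0\}$. Suppose that $Q$ meets each fiber of $\varphi$ in a possibly empty set of consecutive points. If $Q$ and $Q':=\{z\in Q\mid z+e\in Q\}$ are Cohen--Macaulay over $\Gamma$, then $\varphi(Q)$ is Cohen--Macaulay over $\varphi(\Gamma)$.
\end{lemma}

\begin{proof}
There is an exact sequence of modules over the positively graded ring $\CC[\Gamma]$,
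\[
0\longrightarrow\CC[Q']\xrightarrow{\ 1-\chi^e\ }\CC[Q]\longrightarrow\CC[\varphi(Q)]\longrightarrow0 .
\]
Its last term has depth at least $r-1$ and dimension at most $r-1$.
\end{proof}

\begin{lemma}\label{leaf}
Let $E''\subset E$ be a connected curve, and let $E_u\not\subset E''$ meet the component $E_v$ of $E''$. Let $D$ be free along $E''$, and let $f$ be the coefficient of $E_u$ in $F(D)$. For $n\ge0$, the class $D-nE_u$ is free along $E''+E_u$ if and only if
\[
f\le n\le f+m_v(D).
\]
In that case $m_v(D-nE_u)=m_v(D)-(n-f)$, and $m_{v'}(D-nE_u)=m_{v'}(D)$ for the other components $E_{v'}$ of $E''$.
\end{lemma}

\begin{proof}
The statement is clear for $n\le f$. Suppose that $D':=D-nE_u$ is free along $E''+E_u$, and let $M$ be its moving part. Then $|D'-E_u|=|M-E_u|+F(D')$.

If $M\cdot E_v\ge1$, then $\cO_{E''}(M-E_u)$ is globally generated. Its sections are the sections of $M$ on $E''+E_u$ that vanish on $E_u$, so they extend to $X$ by Lemma~\ref{lifting}. Hence $F(M-E_u)$ is disjoint from $E''$, and in particular it does not contain $E_u$. Thus $D'-E_u$ is free along $E''+E_u$. The number $m_v$ drops by one, and the other $m_{v'}$ are unchanged.

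If $M\cdot E_v=0$, then every member of $|M-iE_u|$ contains $E_v$ for all $i\ge1$. The lemma follows by induction on $n$.
\end{proof}

For a connected curve $E'\subset E$ and non-negative integers $a=(a_v)$ indexed by its components, put
\[
\Lambda(E',a):=\{D\in\Pic(X)\mid D\text{ is free along }E'\text{ and }m_v(D)\ge a_v\text{ for all }E_v\subset E'\}.
\]

\begin{lemma}\label{monoid}
Suppose that $E'$ has at least two components, and that each $a_v$ is less than the number of other components of $E'$ meeting $E_v$. Then $\Lambda(E',0)$ is a finitely generated monoid, and $\Lambda(E',a)$ is Cohen--Macaulay over it.
\end{lemma}

\begin{proof}
For $\cP'\subset\cP$, let $\Gamma(\cP',a)$ be the set of $(D,j)\in\Pic(X)\oplus\ZZ^{\cP'}$ such that $D$ is free along $E$ and
\[
j_p\ge f_p(D)\ \text{ for all }p\in\cP',\qquad
m_v(D)-\sum_{p\in\cP'\cap E_v}\big(j_p-f_p(D)\big)\ge a_v\ \text{ for all }v.
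\]
We claim that $\Gamma(\cP',0)$ is a finitely generated monoid, and that $\Gamma(\cP',a)$ is Cohen--Macaulay over it whenever $0\le a_v<d_v+\#(\cP'\cap E_v)$ for all $v$.

We begin with $\cP'=\cP$. Let $\mathcal C\subset\LL\otimes\RR$ be the rational polyhedral cone on which all $\ell_S$ and all $k_v$ are non-negative. It has full dimension, since all the forms are positive at $(A,j)$ for small $j_p>0$. By Lemma~\ref{points},
\[
\Gamma(\cP,a)=\{z\in\LL\mid\ell_S(z)\ge0\text{ and }k_v(z)\ge a_v\text{ for all $S$ and $v$}\}.
\]
In particular $\Gamma(\cP,0)=\mathcal C\cap\LL$, and the form $A\cdot D$ is positive on its nonzero elements. Let $w$ be as in Lemma~\ref{box}, and choose $n>0$ with $nw\in\LL$. The forms are integral on $\LL$, so
\[
\Gamma(\cP,a)+w=\mathcal C\cap(\LL+w).
\]
Hence $\CC[\Gamma(\cP,a)]$ is isomorphic, as a module over $\CC[\mathcal C\cap\LL]$, to a direct summand of the finite extension $\CC[\mathcal C\cap\frac1n\LL]$. That ring is the algebra of a normal monoid, so it is Cohen--Macaulay by Hochster's theorem \cite{Ho}. This proves the claim for $\cP$.

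Next we remove the points of $\cP$ one at a time. Let $p\in\cP'\cap E_v$, and let $\varphi$ forget the coordinate $j_p$. Write $a+1_v$ for the result of increasing $a_v$ by one. Apply Lemma~\ref{project} to $Q=\Gamma(\cP',a)$, with $e$ the $p$-th basis vector and with the linear form $A\cdot D$. We have $Q'=\Gamma(\cP',a+1_v)$ and $\varphi(Q)=\Gamma(\cP'\setminus\{p\},a)$. The claim follows by descending induction. Its case $\cP'=\emptyset$ is the lemma for $E'=E$.

Finally we remove leaves of the tree one at a time. Assume the lemma for $E'=E''+E_u$, where $E''$ has at least two components and $E_u$ meets $E_v\subset E''$. Let $a$ satisfy the hypothesis for $E''$, and extend it by $a_u:=0$. Then both $a$ and $a+1_v$ satisfy the hypothesis for $E'$. Put
\[
Q:=\Lambda(E',a)\times\NN,\qquad\varphi(D,n):=D+nE_u,\qquad e:=(-E_u,1).
\]
By Lemma~\ref{leaf}, the set $Q$ meets each fiber of $\varphi$ in consecutive points, $\varphi(Q)=\Lambda(E'',a)$, and $Q'=\Lambda(E',a+1_v)\times\NN$. Both $Q$ and $Q'$ are Cohen--Macaulay over $\Lambda(E',0)\times\NN$, whose image is $\Lambda(E'',0)$. Lemma~\ref{project}, with the linear form $A\cdot\varphi$, gives the statement for $E''$.
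\end{proof}

\begin{theorem}\label{degeneration}
Let $E_0$ and $E_1$ be two components of $E$ that meet, and let $\Lambda:=\Lambda(E_0+E_1,0)$. Then $\Cox(X)$ has a flat degeneration to the Cohen--Macaulay algebra $\CC[\Lambda\times\NN^2]$. In particular $\Cox(X)$ is Cohen--Macaulay.
\end{theorem}

\begin{proof}
Let $q:=E_0\cap E_1$. For a nonzero $s\in H^0(X,D)$, let $n_0$ be its order along $E_0$, and let $n_1$ be the order at $q$ of the restriction of $s/x_{E_0}^{n_0}$ to $E_0$. We claim that the pairs so obtained are exactly the $(n_0,n_1)\in\NN^2$ with $D-n_0E_0-n_1E_1\in\Lambda$.

A class in $\Lambda$ does not have $q$ as a base point, because its moving part is nef and no negative curve other than $E_0$ and $E_1$ can pass through $q$. So all these pairs occur. Conversely, suppose that $n_0$ occurs, so that $D':=D-n_0E_0$ is free along $E_0$. The number of corresponding values of $n_1$ is the rank of $H^0(X,D')\to H^0(E_0,D')$, which is at most $m_0(D')+1$. By Lemma~\ref{leaf} we have already found that many. This proves the claim.

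Thus $s\mapsto(D,n_0,n_1)$ defines a valuation on $\Cox(X)$ with one-dimensional graded pieces, and its value monoid is isomorphic to $\Lambda\times\NN^2$. The associated graded algebra is $\CC[\Lambda\times\NN^2]$, which is finitely generated and Cohen--Macaulay by Lemma~\ref{monoid}. As in \cite{An}, lifting its generators gives a graded presentation of $\Cox(X)$ for which $\CC[\Lambda\times\NN^2]$ is the quotient by an initial ideal. This is the required flat degeneration. Depth does not increase on passing to an initial ideal, so $\Cox(X)$ is Cohen--Macaulay.
\end{proof}

\section{Log canonical pairs and local cohomology}\label{lc}

We return to an arbitrary complex $X$ with $-K$ pseudoeffective and $R:=\Cox(X)$ finitely generated. Let $\rho$ be the Picard number. The torus $T$ with character group $\Pic(X)$ acts on $\Spec R$, which has dimension $\rho+2$. For a point $x$, let $\omega(x)$ be the cone spanned by the degrees of the homogeneous elements that do not vanish at $x$. Then $\dim Tx=\dim\omega(x)$, and the orbits in the closure of $Tx$ correspond to the faces of $\omega(x)$.

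We recall the variation of quotients of $\Spec R$ (see \cite{HK} and \cite[\S3.1]{ADHL}). Let $\phi$ be a face of the nef cone, and let $X\to X_\phi$ be the corresponding contraction. Let $S$ be a possibly empty set of curves orthogonal to $\phi$, with negative definite intersection matrix. By Zariski decomposition, the cones
\[
\sigma(\phi,S):=\phi+\sum_{C\in S}\RR_{\ge0}C
\]
form a fan whose support is the effective cone. All classes in the relative interior of $\sigma=\sigma(\phi,S)$ have the same semistable locus $U_\sigma=\{x\mid\sigma\subset\omega(x)\}$, and its good quotient is an affine morphism $q_\sigma\colon U_\sigma\to X_\phi$. The degree $D$ part of $q_{\sigma*}\cO_{U_\sigma}$ is the push-forward of the sheaf of sections of $\cO_X(D)$ with arbitrary poles along $S$.

We will use the following fact repeatedly.
\begin{itemize}
\item[($*$)] Let $\omega$ be a convex union of cones of the fan, and let $\tau$ be a cone of the fan contained in the relative boundary of $\omega$. Then the cellular complex with one generator for each cone $\sigma$ with $\tau\subset\sigma\subset\omega$ is exact.
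\end{itemize}
Indeed, this complex computes the local homology of $\omega$ at a general point of $\tau$.

\begin{lemma}\label{weightzero}
Let $O$ be the orbit of a point $x\in\Spec R$, and let $D\in\Pic(X)$ lie in the linear span of $\omega(x)$. Then $H^i_O(\cO_{\Spec R})_D=0$ for all $i<\operatorname{codim}O$.
\end{lemma}

\begin{proof}
Choose a cone $\tau=\sigma(\phi_0,S_0)\subset\omega(x)$ with $\dim\tau=\dim\omega(x)$. Put $n:=\rho-\dim\tau$, so that $\operatorname{codim}O=n+2$. Let $y:=q_\tau(x)$ and $\Phi:=q_\tau^{-1}(y)$.

An orbit $Tz\subset U_\tau$ is closed in $U_\tau$ if and only if $\tau$ lies in no proper face of $\omega(z)$. So $O$ is the unique closed orbit in $\Phi$, and $\tau$ lies in the relative boundary of $\omega(z)$ for every $z\in\Phi\setminus O$. Consider the constant sheaves $\ZZ_{\Phi\cap U_\sigma}$ for $\sigma\supset\tau$, extended by zero, with the cellular differentials. Applying ($*$) to each stalk shows that they resolve $\ZZ_O$. We obtain a $T$-equivariant spectral sequence, whose degree $D$ part is
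\[
E_1^{a,b}=\bigoplus_{\substack{\sigma\supset\tau\\ \dim\sigma=\dim\tau+a}}H^b_{\Phi\cap U_\sigma}(U_\sigma,\cO)_D\ \Longrightarrow\ H^{a+b}_O(\cO_{\Spec R})_D .
\]

Let $X\to Y$ be the contraction of $S_0$. For $\sigma=\sigma(\phi,S)\supset\tau$ we have morphisms $g_\phi\colon Y\to X_\phi$ and $X_\phi\to X_{\phi_0}$. Since $D$ lies in the span of $\tau$, its image $D_Y$ on $Y$ is $\QQ$-linearly equivalent to a pull-back from $X_{\phi_0}$. In particular $D_Y$ has degree zero on the curves of $S\setminus S_0$. These curves are negative definite, so a rational section of $\cO_Y(D_Y)$ over an open subset of $X_\phi$ that has poles only along them has no poles at all. The term of $\sigma$ in the spectral sequence is therefore
\[
V^b_\phi:=H^b_y\big(X_\phi,g_{\phi*}\cO_Y(D_Y)\big),
\]
which does not depend on $S$. Here and below, the subscript $y$ denotes supports in the fiber over $y$. It suffices to show that rows $0$ and $1$ are exact, and that row $2$ is exact except at $a=n$.

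\smallskip\noindent\emph{Row $2$.} We have $V^2_\phi=0$ unless $X_\phi$ is a surface. Filter the row by $\dim\phi$. The graded piece belonging to such a face $\phi$ is $V^2_\phi$ tensored with the complex of all sets $S$ between $S_0$ and the set of all curves orthogonal to $\phi$. It is exact unless these two sets coincide. In that case $X_\phi=Y$ and $a=n$.

\smallskip\noindent\emph{Row $0$.} If $\phi_0\ne0$, the row vanishes because the sheaves are torsion free. If $\phi_0=0$, every $V^0_\phi$ equals $H^0(Y,D_Y)$. The cone $\tau$ then contains no big class, so the row is exact by ($*$).

\smallskip\noindent\emph{Row $1$.} After shrinking $X_{\phi_0}$ around $y$, the class $D_Y$ is torsion. Let $Z\to Y$ be the associated cyclic cover, with group $G$. It is normal, irreducible and \'etale in codimension one. Let $Z\to Z_\phi\to X_\phi$ be the Stein factorization, and let $Z'\to Z$ be the minimal resolution. Row $1$ is a $G$-eigenspace of the analogous complex with terms $W_\phi:=H^1_y(Z_\phi,\cO)$, so it suffices to show that this complex is exact. By the Leray spectral sequence, its maps come from inclusions
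\[
W_{\phi_0}\subset W_\phi\subset W':=H^1_y(Z',\cO).
\]

If $X_{\phi_0}$ is a surface, then $W'=0$ by Grauert--Riemenschneider vanishing and duality.

If $X_{\phi_0}$ is a curve, then the first direct image of $\cO_{Z'}$ on $Z_{\phi_0}$ is locally free, because the characteristic is zero. Hence $W_{\phi_0}=W'$. The complex has constant coefficients and $\tau$ contains no big class, so ($*$) applies.

Suppose that $X_{\phi_0}$ is a point. Then $Z'$ is projective and $W'=H^1(Z',\cO)$; we may assume that $W'\ne0$. The class $-K_Z$ is the pull-back of $-K_Y$ and the resolution is minimal, so $-K_{Z'}$ is pseudoeffective. There are two cases.

Assume first that the Albanese map of $Z'$ is a fibration onto a curve $B$, so that $W'=H^1(B,\cO)$. If $W_\phi\ne0$, then $\Pic^0(Z_\phi)$ is a nonzero abelian variety, since $Z_\phi$ is normal. Thus $Z_\phi$ has a non-constant morphism to an abelian variety. It follows that $Z'\to B$ factors through $Z_\phi$, and that $W_\phi=W'$. If this happens for some $\phi$, then $Z\to B$ is a $G$-equivariant morphism. The fibration $Y\to B/G$ corresponds to a ray $\psi$ of the nef cone. We have $W_\phi=W'$ if $\phi\supset\psi$, and $W_\phi=0$ otherwise. The complex is exact by ($*$), applied to $\sigma(\psi,S_0)$.

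Assume finally that the Albanese image of $Z'$ is a surface. Then $K_{Z'}$ is effective, hence trivial, and $Z'=Z$ is an abelian surface. So $Y=Z/G$ has no negative curves, and its nef cone is its closed positive cone. This cone is polyhedral, so the Picard number of $Y$ is at most two. On the other hand, $Y$ is rational with rational singularities, so its Picard number is $\dim H^2(Z,\CC)^G$. A basis $\eta_1,\eta_2$ of holomorphic $1$-forms on $Z$ consisting of $G$-eigenvectors gives two independent invariant classes $\eta_i\wedge\bar\eta_i$. The Picard number is thus two, and the nef cone is spanned by two isotropic rays $\psi_1$ and $\psi_2$. The map $Z\to Z_{\psi_1}\times Z_{\psi_2}$ is an isogeny onto a product of elliptic curves. Our complex is $W_{\psi_1}\oplus W_{\psi_2}\to W'$, and this map is an isomorphism.
\end{proof}

The next proof uses the Euler operator on local cohomology modules, as in \cite{MZ}.

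\begin{theorem}\label{lcCM}
If $(X,\D)$ is log canonical, then $\Cox(X)$ is Cohen--Macaulay.
\end{theorem}

\begin{proof}
The Cox ring of a Mori dream space that carries a log canonical pair with $K+\D\sim_\QQ0$ is log canonical \cite[Theorem~1.1]{KO}. Log canonical singularities are Du Bois \cite{KK}. Write $R=P/I$, where $P=\CC[z_1,\dots,z_N]$ and the $z_h$ are homogeneous. Let $\Omega$ be the canonical module of $P$, which is free on a generator of degree $\sum\deg z_h$. Since $R$ is Du Bois, the natural maps
\[
\mathcal E^i:=\operatorname{Ext}^i_P(R,\Omega)\longrightarrow H^i_I(\Omega)
\]
are injective for all $i$ \cite[Theorem~B]{MSS}.

Suppose that $R$ is not Cohen--Macaulay. Then $\mathcal E^i\ne0$ for some $i>N-\dim R$. Choose a homogeneous element $e\in\mathcal E^i$ whose annihilator is a prime ideal $\mathfrak p$. Let $x$ be a general point of the variety of $\mathfrak p$, so that $\omega(x)$ is spanned by the degrees of the $z_h\notin\mathfrak p$.

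Let $\lambda$ be a linear form that vanishes on $\omega(x)$. The differential operator
\[
\theta:=\sum_h\lambda(\deg z_h)\,\frac{\partial}{\partial z_h}\circ z_h
\]
acts on the \v Cech complex that computes $H^i_I(\Omega)$. By Euler's formula it acts in degree $D$ as multiplication by $\lambda(D)$. Whenever $\lambda(\deg z_h)\ne0$ we have $z_he=0$, so $\theta e=0$. Hence $\lambda(\deg e)=0$. This shows that $\deg e$ lies in the linear span of $\omega(x)$.

Let $O:=Tx$ and $c:=N-\dim O$. After inverting the $z_h\notin\mathfrak p$, the orbit $O$ is closed. By graded local duality, $H^{c-i}_O(\cO_{\Spec R})$ is obtained from $\mathcal E^i$ by applying the functor $\operatorname{Hom}(-,H^c_O(\Omega))$, which is exact on finitely generated graded modules. This functor sends the coordinate ring $\CC[O]$ to the canonical module of $O$, which is free on an invariant form. The element $e$ generates a subquotient of $\mathcal E^i$ isomorphic to $\CC[O]$, with generator in degree $\deg e$. Therefore $H^{c-i}_O(\cO_{\Spec R})$ is nonzero in degree $-\deg e$. As $c-i<\dim R-\dim O$, this contradicts Lemma~\ref{weightzero}.
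\end{proof}

\section{The Gorenstein property}

\begin{theorem}\label{main}
Let $X$ be a smooth complex rational surface such that $-K_X$ is pseudoeffective. The following are equivalent.
\begin{enumerate}
\item The ring $\Cox(X)$ is finitely generated.
\item The ring $\Cox(X)$ is finitely generated and Gorenstein.
\item The surface $X$ has finitely many negative curves, and $\cO_Z(M)$ is a torsion line bundle for every $Z\in|{-K_X}|$ and every nef divisor $M$ with $M\cdot Z=0$.
\end{enumerate}
All three conditions hold if $-K_X$ is big.
\end{theorem}

\begin{proof}
Conditions (1) and (3) are equivalent by Theorem~\ref{fg}, and (2) implies (1).

Assume (1). If $(X,\D)$ is log canonical, then $\Cox(X)$ is Cohen--Macaulay by Theorem~\ref{lcCM}. If not, Theorem~\ref{degeneration} gives the same conclusion for an iterated blow-up of $X$. For the blow-up $X'\to X$ of a point, with exceptional curve $G$, we have
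\[
\Cox(X')[x_G^{-1}]\cong\Cox(X)[t,t^{-1}].
\]
So $\Cox(X)$ is Cohen--Macaulay in this case too. Its canonical module is the free module $\Cox(X)(K_X)$ by \cite{HaK}, and (2) follows.

If $-K_X$ is big, then there are finitely many negative curves \cite[Proposition~4.4]{Sa}, and no nonzero nef class is orthogonal to $K_X$. Thus (3) holds.
\end{proof}

\begin{remark}\label{charp}
Some restriction on the characteristic is necessary. In characteristics $2$, $3$ and $5$ there are log terminal del Pezzo surfaces $Y$ of Picard number one with a Weil divisor $D$ such that $H^1(Y,\cO_Y(D))\ne0$; see \cite{KN}, \cite{Be} and \cite{ABL}, respectively. The minimal resolution $X$ is a rational surface with $-K_X$ big. Inverting the sections of the exceptional curves in $\Cox(X)$ gives a Laurent polynomial ring over $\Cox(Y)$. The ring $\Cox(Y)$ has dimension three, and $H^1(Y,\cO_Y(D))$ is a summand of its second local cohomology at the vertex. Hence $\Cox(X)$ is not Cohen--Macaulay.

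We make no claim about the Gorenstein property in other positive characteristics, or for rational surfaces whose anticanonical class is not pseudoeffective.
\end{remark}

\begin{thebibliography}{ADHL}

\bibitem[Am]{Am} F.~Ambro, \emph{An injectivity theorem}, Compos. Math. \textbf{150} (2014), 999--1023.

\bibitem[An]{An} D.~Anderson, \emph{Okounkov bodies and toric degenerations}, Math. Ann. \textbf{356} (2013), 1183--1202.

\bibitem[AL]{AL} M.~Artebani and A.~Laface, \emph{Cox rings of surfaces and the anticanonical Iitaka dimension}, Adv. Math. \textbf{226} (2011), 5252--5267.

\bibitem[Ar]{Ar} M.~Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.

\bibitem[ABL]{ABL} E.~Arvidsson, F.~Bernasconi and J.~Lacini, \emph{On the Kawamata--Viehweg vanishing theorem for log del Pezzo surfaces in positive characteristic}, Compos. Math. \textbf{158} (2022); arXiv:2006.03571.

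\bibitem[ADHL]{ADHL} I.~Arzhantsev, U.~Derenthal, J.~Hausen and A.~Laface, \emph{Cox rings}, Cambridge Studies in Advanced Mathematics, vol.~144, Cambridge University Press, 2015.

\bibitem[Be]{Be} F.~Bernasconi, \emph{Kawamata--Viehweg vanishing fails for log del Pezzo surfaces in characteristic 3}, J. Pure Appl. Algebra \textbf{225} (2021); arXiv:1709.09238.

\bibitem[Bra]{Bra} L.~Braun, \emph{Gorensteinness and iteration of Cox rings for Fano type varieties}, Math. Z. \textbf{301} (2022); arXiv:1903.07996.

\bibitem[Bro]{Bro} M.~V.~Brown, \emph{Singularities of Cox rings of Fano varieties}, J. Math. Pures Appl. \textbf{99} (2013), 655--667.

\bibitem[Fu]{Fu} O.~Fujino, \emph{Injectivity theorems}, Adv. Stud. Pure Math. \textbf{74} (2017); arXiv:1303.2404.

\bibitem[GM]{GM} C.~Galindo and F.~Monserrat, \emph{The total coordinate ring of a smooth projective surface}, J. Algebra \textbf{284} (2005), 91--101.

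\bibitem[GOST]{GOST} Y.~Gongyo, S.~Okawa, A.~Sannai and S.~Takagi, \emph{Characterization of varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom. \textbf{24} (2015), 159--182.

\bibitem[Ha]{Ha} B.~Harbourne, \emph{Anticanonical rational surfaces}, Trans. Amer. Math. Soc. \textbf{349} (1997), 1191--1208.

\bibitem[HaK]{HaK} M.~Hashimoto and K.~Kurano, \emph{The canonical module of a Cox ring}, Kyoto J. Math. \textbf{51} (2011), 855--874.

\bibitem[HS]{HS} J.~Hausen and H.~S\"u\ss, \emph{The Cox ring of an algebraic variety with torus action}, Adv. Math. \textbf{225} (2010), 977--1012.

\bibitem[Ho]{Ho} M.~Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of Math. (2) \textbf{96} (1972), 318--337.

\bibitem[HK]{HK} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

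\bibitem[HP]{HP} D.~Hwang and J.~Park, \emph{Cox rings of rational surfaces and redundant blow-ups}, Trans. Amer. Math. Soc. \textbf{368} (2016); arXiv:1303.2274.

\bibitem[KN]{KN} T.~Kawakami and M.~Nagaoka, \emph{Pathologies and liftability of Du Val del Pezzo surfaces in positive characteristic}, Math. Z. \textbf{301} (2022); arXiv:2008.07700.

\bibitem[KO]{KO} Y.~Kawamata and S.~Okawa, \emph{Mori dream spaces of Calabi--Yau type and log canonicity of Cox rings}, J. Reine Angew. Math. \textbf{701} (2015), 195--203.

\bibitem[KK]{KK} J.~Koll\'ar and S.~Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010), 791--813.

\bibitem[LT]{LT} A.~Laface and D.~Testa, \emph{Nef and semiample divisors on rational surfaces}, arXiv:1104.4270.

\bibitem[MSS]{MSS} L.~Ma, K.~Schwede and K.~Shimomoto, \emph{Local cohomology of Du Bois singularities and applications to families}, Compos. Math. \textbf{153} (2017), 2147--2170.

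\bibitem[MZ]{MZ} L.~Ma and W.~Zhang, \emph{Eulerian graded $\mathcal D$-modules}, Math. Res. Lett. \textbf{21} (2014), 149--167.

\bibitem[NW]{NW} W.~Neumann and J.~Wahl, \emph{Complete intersection singularities of splice type as universal abelian covers}, Geom. Topol. \textbf{9} (2005), 699--755.

\bibitem[Ok]{Ok} T.~Okuma, \emph{Universal abelian covers of certain surface singularities}, Math. Ann. \textbf{334} (2006), 753--773.

\bibitem[Po]{Po} O.~N.~Popov, \emph{The Cox ring of a Del Pezzo surface has rational singularities}, arXiv:math/0402154.

\bibitem[Sa]{Sa} F.~Sakai, \emph{Anticanonical models of rational surfaces}, Math. Ann. \textbf{269} (1984), 389--410.

\bibitem[St]{St} R.~P.~Stanley, \emph{Linear Diophantine equations and local cohomology}, Invent. Math. \textbf{68} (1982), 175--193.

\bibitem[SX]{SX} B.~Sturmfels and Z.~Xu, \emph{Sagbi bases of Cox--Nagata rings}, J. Eur. Math. Soc. \textbf{12} (2010), 429--459.

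\bibitem[TVV]{TVV} D.~Testa, A.~V\'arilly-Alvarado and M.~Velasco, \emph{Big rational surfaces}, Math. Ann. \textbf{351} (2011), 95--107. Numbering as in arXiv:0901.1094.

\end{thebibliography}
\end{document}
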